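\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hm}{\mathcal{H}^{m-1}}
\newcommand{\Lm}{\mathcal{L}^m}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\GBV}{\mathrm{GBV}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Ffg}{\mathcal{F}_{f,g}}
\newcommand{\Wk}{\mathcal{W}_k}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\restrict}{\llcorner}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\med}{med}
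\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dom}{dom}

\title{Continuum limits of non-convex $\TV^\phi$ models\\ without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-convex regularisers $\int\phi(|\nabla u|)\,dx$ degenerate in function space, although their discretisations are widely used. We determine the form of every limit that such discretisations can have when $\phi$ may depend on the mesh size in an arbitrary way. More generally, we consider translation-invariant energies that are monotone in the differences of $u$, have vanishing range, and treat the coordinate axes alike up to a constant. No convexity, continuity, growth or coercivity is assumed. We prove that every $\Gamma$-limit is either zero or a free discontinuity functional with a convex bulk density and a subadditive jump density. The main tool is a random mollification that replaces Jensen's inequality. For concave $\phi$ it follows that a non-zero limit either charges smooth transitions by a norm of the gradient or forbids them, so that concavity can only survive on edges. Monotonicity is essential: without it, every lower semicontinuous functional on the square that is invariant under the addition of constants is a limit.
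\end{abstract}

\section{Introduction}

Gradient statistics of natural images \cite{HM} have led to the use of non-convex energies $\phi$, such as $\phi(t)=t^q$ with $q\in(0,1)$, in the regulariser
\begin{equation}\label{eq:disc}
\TV^\phi_h(u):=\sum_{j\in\Omega_h}h^m\phi(|\nabla_hu(j)|),
\qquad [\nabla_hu(j)]_i:=\frac{u(j+he_i)-u(j)}h;
\end{equation}
see for instance \cite{HW}. Here $\Omega_h$ is a grid of mesh size $h$ in the image domain $\Omega\subset\R^m$. An image $z$ is denoised by solving
\begin{equation}\label{eq:rof}
\min_u\ \tfrac12\|u-z\|^2_{L^2(\Omega)}+\TV^\phi_h(u).
\end{equation}
Hinterm\"uller, Valkonen and Wu \cite{HVW} asked what this model means in function space. For concave $\phi$ they showed that $\int\phi(|\nabla u|)\,dx$ relaxes to a multiple of the total variation, and that the multiple is zero for $t^q$. They restored well-posedness by linearising $\phi$ for large gradients and adding a multiscale term.

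This leaves open what the models \eqref{eq:disc} themselves can converge to. The weight, the exponent and any smoothing or cut-off parameters are tuned at each resolution, so $\phi=\phi_h$ depends on $h$. Moreover, the grid has a regularising effect of its own. One might hope that a suitable $\phi_h$, or a richer set of differences, yields a new kind of regulariser in the limit. We show that it does not. Apart from zero, the only limits are the functionals
\begin{equation}\label{eq:Ffg}
\Ffg(u,\Omega)=\int_\Omega f(\nabla u)\,dx
+\int_\Omega f^\infty\Bigl(\frac{dD^cu}{d|D^cu|}\Bigr)\,d|D^cu|
+\int_{J_u\cap\Omega}g([u],\nu_u)\,d\Hm,
\end{equation}
with $f$ convex and $g$ subadditive in the jump height $[u]$. The result holds for a class of energies that also contains all the non-local functionals
\begin{equation}\label{eq:nonlocal}
\iint_{\Omega\times\Omega,\ |x-y|<h}\Psi_h\bigl(|x-y|,|u(x)-u(y)|\bigr)\,dx\,dy.
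\end{equation}
The only requirement on the Borel function $\Psi_h$, which has values in $[0,\infty]$, is that $\Psi_h(r,\cdot)$ be non-decreasing and vanish at zero.

Many particular families are known to converge to a functional of the form \eqref{eq:Ffg}. Convex $\Psi_h$ are treated in \cite{BBM,Ponce}, and approximations of the Mumford--Shah functional in \cite{Cha95,Gob}. For kernels of threshold type, already the fact that the limit controls a derivative is a theorem of Bourgain and Nguyen \cite{BoN}, extended in \cite{GP}; the limit is studied in \cite{Ng,BrN,AGMP}. The results closest to ours are of two kinds. Gobbino and Mora \cite{GM} and Braides and Gelli \cite{BG1,BG2} allow rather general growth, but rely on one-dimensional arguments and, in higher dimensions, on a convex--concave shape of the energies. The compactness and integral representation theorems of \cite{AC,AABPT,BBC,BDSTV,AFL} allow general shapes, as well as dependence on $x$ and vector values, which we do not consider. They assume, however, two-sided bounds by reference energies of Sobolev, Mumford--Shah or perimeter type. The function space of the limit is thus fixed by hypothesis. In our theorem, bounded variation is part of the conclusion.

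To see what is lost with the growth conditions, consider on the line
\[
E_h(u)=\frac1h\,\bigl|\{x:u(x+h)\ne u(x)\}\bigr|.
\]
The unit step has energy $1$. If we mollify it at scale $\delta$, or multiply it by a smooth cut-off function, the energy blows up as $h\searrow0$. Both standard tools are therefore unavailable. On the other hand, the average of $N$ translates of the step costs at most $N$. If the translations are drawn at random from the mollifier, this average is close to the mollified step. We will turn this observation into a general principle: the mollification of any bounded function can be approximated \emph{uniformly}, at a cost that depends only on the accuracy and on the energy of that function. A single non-constant function of finite energy then provides the cut-off functions that we need.

We fix notation in Section \ref{sec:prelim} and state the main theorem in Section \ref{sec:main}. The principle just described is developed in Section \ref{sec:random}. With its help we show in Section \ref{sec:local} that the limit is local and coercive, and we identify it in Section \ref{sec:ident}. In Section \ref{sec:tvphi} we return to \eqref{eq:disc} and \eqref{eq:rof}. Section \ref{sec:discuss} shows that monotonicity cannot be dropped, and Section \ref{sec:concl} concludes. Two proofs that would interrupt the argument are given in the Appendix.

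\section{Notation and preliminaries}\label{sec:prelim}

We write $B_r(x)$ for the open ball of radius $r$, and $Q_r(x)$ for the open cube of side $r$, omitting the centre if $x=0$. For a unit vector $\nu$, we denote by $Q^\nu$ an open unit cube centred at $0$ with two faces orthogonal to $\nu$, and we set $H_\nu:=\{x\cdot\nu>0\}$. The open $\delta$-neighbourhood of $A$ is $A^\delta$, and $|A|=\Lm(A)$. The middle one of three numbers is $\med(a,b,c)$, and $u^M:=\med(-M,u,M)$. We fix $0\le\rho\in C_c^\infty(B_1)$ with integral one, and write $\zeta_s:=s^{-m}\zeta(\cdot/s)$ for any kernel $\zeta$. All $\Gamma$-limits are taken with respect to local convergence in measure.

For $u\in\BV$ we use the standard notation and results of \cite{AFP}. Thus $\nabla u$ is the density of $Du$, $D^su$ and $D^cu$ are its singular and Cantor parts, and $J_u$ is the jump set, with normal $\nu_u$. We put $[u]:=|u^+-u^-|$. Two facts are needed for blow-ups.
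\begin{itemize}
\item[(B1)] If $\mu$ is a finite, possibly vector-valued, measure, then for $|Du|$-a.e.\ $x$ the quotient $\mu(x+rQ)/|Du|(x+rQ)$ tends to $\frac{d\mu}{d|Du|}(x)$ as $r\searrow0$, simultaneously for all bounded open convex sets $Q\ni0$ \cite[Proposition 2.2]{ADM}.
\item[(B2)] At $|D^cu|$-a.e.\ $x$ we have $r^{1-m}|Du|(B_r(x))\to0$ and $r^{-m}|Du|(B_r(x))\to\infty$ \cite[Proposition 3.92]{AFP}.
\end{itemize}
For convex $f$ with $f(0)=0$, we set $\dom f:=\{f<\infty\}$ and $f^\infty(p):=\lim_{s\to\infty}f(sp)/s$. On a bounded open set $A$, we say that $u\in\GBV(A)$ if $u^M\in\BV(A)$ for all $M$. Formula \eqref{eq:Ffg} defines $\Ffg(u,A)$ for bounded $u\in\BV(A)$. We extend it by $\sup_M\Ffg(u^M,A)$ to $\GBV(A)$, and by $\infty$ to all other measurable functions.

Since our functions have no regularity to begin with, we measure oscillation by quantiles. For a cube $Q$ and $\eps\in(0,1/2)$, let $I_\eps(u,Q):=[a,b]$, where
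\[
a:=\sup\{s:|\{u<s\}\cap Q|\le\eps|Q|\},\qquad b:=\inf\{s:|\{u>s\}\cap Q|\le\eps|Q|\}.
\]
Each of $\{u<a\}$ and $\{u>b\}$ fills at most the fraction $\eps$ of $Q$, and each of $\{u\le a\}$ and $\{u\ge b\}$ fills at least this fraction. We let $\osc(u,Q)$ be the length of $I_{\eps_0}(u,Q)$ for $\eps_0:=3^{-m-1}$.

\begin{lemma}\label{lem:osc}
Let $u$ be measurable on a bounded open set $A$, and let $r_0>0$. Consider the cubes $Q_r(x)$ with $r\le r_0$ and $Q_{7r}(x)\subset A$. Up to a change of $u$ on a null set, the following hold with $C=C(m)$.
\begin{itemize}
\item[(i)] If always $\osc(u,Q_r(x))\le Lr$, then $u$ is locally $CL$-Lipschitz.
\item[(ii)] If for a.e.\ $x$ we have $\osc(u,Q_r(x))=0$ for all small $r$, then $u$ takes countably many values.
\item[(iii)] If $u$ is bounded, $\mu$ is a finite measure on $A$, and always $\osc(u,Q_r(x))\le r^{1-m}\mu(Q_{7r}(x))$, then $|Du|(A)\le C\mu(A)$.
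\end{itemize}
\end{lemma}

\begin{proof}
Let $u_r(x)$ be a median of $u$ on $Q_r(x)$. At every point of approximate continuity, the medians on shrinking cubes containing the point converge to the value of $u$. By the choice of $\eps_0$, the interval $I_{\eps_0}(u,Q)$ contains every median on every subcube with at least a third of the side of $Q$.

In (i), summing over the scales $3^{-j}r$ gives $|u(x)-u_r(x)|\le CLr$ a.e. Also $|u_r(x)-u_r(y)|\le3Lr$ when $|x-y|\le r$. In (ii), $u_r(x)$ does not depend on small $r$, so it equals $u(x)$ for a.e.\ $x$. It is a value taken on a set of positive measure, and there are only countably many such values. In (iii), replace $u$ by a median on each cube of a grid of side $r$. The jumps across the faces of $Q_r(x)$ are at most $Cr^{1-m}\mu(Q_{21r}(x))$. We sum over the grid and let $r\searrow0$.
\end{proof}

\section{Limiting aspects of monotone difference energies}\label{sec:main}

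We first describe the energies. An integer $k\ge2$, the number of points in one interaction, is fixed throughout.

\begin{definition}
A function $w$ is \emph{dominated} by $u_1,\dots,u_l$ on a set $S$ if
\[
|w(x)-w(y)|\le\max_i|u_i(x)-u_i(y)|,\qquad(x,y\in S).
\]
We denote by $\Wk$ the class of Borel functions $\Phi:\R^k\to[0,\infty]$ with $\Phi(0)=0$ such that, for every $l$,
\begin{equation}\label{eq:mono}
\Phi(w)\le\sum_{i=1}^l\Phi(u_i)\quad\text{whenever $w$ is dominated by $u_1,\dots,u_l$ on $\{1,\dots,k\}$.}
\end{equation}
\end{definition}

Anything built from constants and the functions $\pm u_i+\mathrm{const}$ by maxima, minima and convex combinations is dominated by the $u_i$. By McShane's extension theorem, $w$ is dominated if and only if $w=T(u_1,\dots,u_l)$ for a function $T$ that is $1$-Lipschitz in the maximum norm.

\begin{definition}
A \emph{difference energy of range $h$} is a functional
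\begin{equation}\label{eq:E}
E(u,A)=\int\int_{\{x:\ x+\xi_i^\alpha\in A\text{ for all }i\}}
\Phi_\alpha\bigl(u(x+\xi_1^\alpha),\dots,u(x+\xi_k^\alpha)\bigr)\,dx\,d\Lambda(\alpha),
\end{equation}
defined for measurable $u$ and open $A\subset\R^m$. Here $\Lambda$ is a $\sigma$-finite measure, $|\xi_i^\alpha|\le h$, $\Phi_\alpha\in\Wk$, and the data are jointly measurable. We call $\{x+\xi_i^\alpha\}_{i=1}^k$ a \emph{stencil}.

A sequence $\{E_n\}$ of difference energies of ranges $h_n\to0$ is \emph{admissible} if there is $K\ge1$ such that, for all $n$, $u$, $A$ and all signed permutation matrices $R$,
\begin{equation}\label{eq:sym}
E_n(u\circ R,A)\le K\,E_n\bigl(u,(RA)^{h_n}\bigr).
\end{equation}
\end{definition}

\begin{example}\label{ex:pair}
The class $\mathcal W_2$ consists of all $\Phi(a,b)=\phi(|a-b|)$ with $\phi$ non-decreasing and $\phi(0)=0$. The energies \eqref{eq:nonlocal} are therefore admissible. So are sums of such terms over any family of difference vectors that is invariant, together with its energies, under signed permutations.
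\end{example}

\begin{example}\label{ex:iso}
Let $\phi_n:[0,\infty)\to[0,\infty]$ be non-decreasing, with
\begin{equation}\label{eq:phi}
\phi_n(0)=0,\qquad\phi_n\bigl(\sqrt{s^2+t^2}\bigr)\le\phi_n(s)+\phi_n(t).
\end{equation}
This holds if $\phi_n$ is subadditive, or if $\phi_n(\sqrt{\cdot}\,)$ is concave. It covers $t^q$ with its linearised and Huber-regularised variants, the logarithmic energies and the truncated quadratic. For $h_n\to0$, the energies $\int\phi_n(|\nabla_{h_n}u(x)|)\,dx$ are admissible with $k=m+1$ and $K=m$, if we take $2h_n$ as their range. Indeed, domination gives $|\nabla_hw|^2\le\sum_i|\nabla_hu_i|^2$, which yields \eqref{eq:mono}. Each component of $\nabla_h(u\circ R)$ is, up to sign, a component of $\nabla_hu$ at a neighbouring point, which yields \eqref{eq:sym}.
\end{example}

Our main result describes all limits of admissible sequences.

\begin{theorem}\label{thm:main}
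Let $\{E_n\}$ be admissible. Then there are a subsequence and functions $f:\R^m\to[0,\infty]$ and $g:(0,\infty)\times\R^m\to[0,\infty]$ such that, on every bounded open set $\Omega$ with Lipschitz boundary,
\[
\Gamma\text{-}\lim_{n\to\infty}E_n(\cdot,\Omega)=
\begin{cases}0,&f\equiv0,\\ \Ffg(\cdot,\Omega),&f\not\equiv0.\end{cases}
\]
The densities have the following properties.
\begin{itemize}
\item[(i)] The function $f$ is convex, even and lower semicontinuous, and $f(0)=0$.
\item[(ii)] The function $g(\cdot,\nu)$ is non-decreasing, subadditive and lower semicontinuous. The function $g(t,\cdot)$ is convex, even and positively one-homogeneous.
\item[(iii)] We have $f^\infty(\nu)=\lim_{t\searrow0}g(t,\nu)/t$.
\end{itemize}
\end{theorem}

Conditions of this kind are familiar from the lower semicontinuity theory of \cite{BB}, where an integral form is given in advance. The content of the theorem is that the limit has this form.

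The proof occupies the next three sections. Let $F'(\cdot,A)$ and $F''(\cdot,A)$ be the lower and upper $\Gamma$-limits of $E_n(\cdot,A)$. By the compactness theorem for increasing functionals \cite[Theorem 16.9]{DM}, which needs no growth conditions, we may pass to a subsequence for which
\[
F(u,A):=\sup_{A'\Subset A}F'(u,A')=\sup_{A'\Subset A}F''(u,A')
\]
for all $u$ and $A$. We keep this subsequence fixed and call $F$ its \emph{localised limit}. The following properties are immediate from the definitions.
\begin{itemize}
\item[(F1)] If $u_n\to u$ in $A$, then $F(u,A)\le\liminf E_n(u_n,A)$. The same holds along subsequences.
\item[(F2)] If $A'\Subset A$, there is a \emph{recovery sequence} $u_n\to u$ with $\limsup E_n(u_n,A')\le F(u,A)$. By truncation, it may be taken to obey the same constant bounds as $u$.
\item[(F3)] The functional $F(\cdot,A)$ is lower semicontinuous and depends only on $u|A$. The set function $F(u,\cdot)$ is increasing, inner regular and superadditive on disjoint sets. Further, $F$ vanishes on constants, is invariant under translations, and satisfies $F(u\circ R,A)\le KF(u,RA)$.
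\item[(F4)] If $w$ is dominated by $u_1,\dots,u_l$ on $A$, up to a null set, then $F(w,A)\le\sum_iF(u_i,A)$.
\end{itemize}
For (F4), write $w=T(u_1,\dots,u_l)$ and apply $T$ to recovery sequences. From now on, $c$ and $C$ denote positive constants that depend only on $m$, $k$, $K$ and $\rho$, unless indicated otherwise.

\section{Random mollification and cut-off functions}\label{sec:random}

For convex energies, Jensen's inequality shows that mollification does not increase the energy; this is the basis of \cite{Ponce}. The next lemma is our substitute. It starts from Maurey's empirical method \cite{Pis}, which gives a good approximation outside a small set. That is not sufficient here, because the small set may percolate and we have no means of cutting it. We therefore correct the errors with larger and larger samples, each of which is only paid for where all the smaller ones may have failed.

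\begin{lemma}\label{lem:sample}
Let $E$ be a difference energy, $A$ an open set, and $v:\R^m\to[0,t]$ measurable. Suppose $\zeta$ vanishes outside $B_\delta$ and $\|\zeta\|_{L^1}\le1$. Then for every $\eps\in(0,1]$ there is $w$ with
\[
\|w-\zeta*v\|_{L^\infty(\R^m)}\le\eps t
\qquad\text{and}\qquad
E(w,A)\le C\eps^{-3}E(v,A^\delta).
\]
\end{lemma}

\begin{proof}
Multiplication by a number in $[0,1]$ does not increase $E$, so we may assume $\|\zeta\|_{L^1}=1$. Let $z_1,z_2,\dots$ be independent with density $|\zeta|$, and put $v_i(x):=\operatorname{sign}\zeta(z_i)\,v(x-z_i)$. These functions have values in $[-t,t]$ and mean $\sigma:=\zeta*v$. For $j\ge1$ define
\[
\eps_j:=2^{-j-1}\eps,\qquad N_j:=\lceil\eps_j^{-3}\rceil,\qquad s_j:=\frac1{N_j}\sum_{i=1}^{N_j}v_i.
\]
We call $j$ \emph{bad at $x$} if $|s_j(x)-\sigma(x)|>\eps_jt$. Replacing one $z_i$ by an independent copy changes $s_j$ by at most $2t/N_j\le\eps_jt/2$. Hoeffding's inequality \cite{Hoe} therefore gives, for all $i$, $j$ and $x$,
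\begin{equation}\label{eq:hoeff}
\mathbb P(j\text{ is bad at }x\mid z_i)\le2e^{-N_j\eps_j^2/8}\le2e^{-1/(8\eps_j)}.
\end{equation}
Set $T_1:=0$ and $w_1:=s_1$, and recursively
\[
T_j:=T_{j-1}+(\eps_{j-1}+\eps_j)t,\qquad w_j:=\med(s_j-T_j,\ w_{j-1},\ s_j+T_j).
\]
Then $|w_j-s_j|\le T_j\le\eps t$, and $w_j$ is dominated by $v_1,\dots,v_{N_j}$. If neither $j-1$ nor $j$ is bad at $x$, then $|w_{j-1}(x)-s_j(x)|\le T_j$, so $w_j(x)=w_{j-1}(x)$. By \eqref{eq:hoeff}, the Borel--Cantelli lemma and Fubini's theorem, almost surely the sequence $w_j(x)$ is eventually constant for a.e.\ $x$. Its limit $w$ satisfies $|w-\sigma|\le\eps t$.

Fix a stencil, and write $\Phi(u)$ for the corresponding integrand in \eqref{eq:E}. Let $j_*$ be the least index such that no $j\ge j_*$ is bad at any point of the stencil. On the stencil $w=w_{j_*}$, so $\Phi(w)\le\sum_{i\le N_{j_*}}\Phi(v_i)$. If $j_*=j\ge2$, then $j-1$ is bad at one of the $k$ points. Since $\Phi(v_i)$ depends only on $z_i$, we obtain from \eqref{eq:hoeff} that
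\[
\mathbb E\,\Phi(w)\le\Bigl(N_1+2k\sum_{j\ge2}N_je^{-1/(8\eps_{j-1})}\Bigr)\mathbb E\,\Phi(v_1)\le C\eps^{-3}\,\mathbb E\,\Phi(v_1).
\]
Integration over the stencils in $A$ gives $\mathbb E\,E(w,A)\le C\eps^{-3}E(v,A^\delta)$. Some realisation thus has both required properties.
\end{proof}

Uniform approximation allows us to produce functions of compact support.

\begin{definition}
Let $\kappa:=4m$ and $t,r>0$. A \emph{$(t,r)$-bump} is a function $b:\R^m\to[0,t]$ with $b=t$ on $B_r$ and $b=0$ outside $B_{\kappa r}$. We denote by $\beta(t,r)$ the infimum of $\limsup_nE_n(b_n,\R^m)$ over all sequences of $(t,r)$-bumps.
\end{definition}

\begin{lemma}\label{lem:bump}
Let $\zeta$ be one of the kernels $\rho$ and $\zeta^i(y):=y_i\rho(y)$, $(i=1,\dots,m)$. Suppose $v:\R^m\to[0,t]$, $\theta\in(0,1]$, and $s|\nabla(\zeta_s*v)(x)|\ge\theta t$. Then
\[
\beta(c\theta^2t,\,c\theta s)\le C\theta^{-6}F(v,B_{3s}(x)).
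\]
\end{lemma}

\begin{proof}
Take $x=0$, and put $\sigma:=\zeta_s*v$, $p:=\nabla\sigma(0)$, $r:=c\theta s$ and $\tau:=c\theta^2t$. Note that $\tau\le|p|r$. Since $|\nabla^2\sigma|\le Ct/s^2$, we can choose $c$ so small that $2\kappa r<s/2$ and $|\sigma(y)-\sigma(0)-p\cdot y|\le\tau/3$ on $B_{2\kappa r}$.

Let $v_n$ be a recovery sequence for $v$ on $B_{2s}$ with values in $[0,t]$. Then $\zeta_s*v_n\to\sigma$ uniformly on $B_s$. Apply Lemma \ref{lem:sample} to $v_n$ with $\eps=\tau/(3t)$, and subtract $\sigma(0)$. For large $n$ this gives $w_n$ with
\[
|w_n(y)-p\cdot y|\le|p|r\ \text{ on }B_{2\kappa r},\qquad
\limsup E_n(w_n,B_s)\le C\theta^{-6}F(v,B_{3s}).
\]
With $R$ running over the signed permutations, we have
\begin{equation}\label{eq:orbit}
|p||y|/m\le\max_R\,p\cdot Ry\le|p||y|.
\end{equation}
Hence $d_n:=\max_Rw_n\circ R$ is at most $2|p|r$ on $B_r$, and at least $3|p|r$ on $B_{2\kappa r}\setminus B_{\kappa r}$. The function $\med(0,\,3|p|r-d_n,\,\tau)$, extended by zero outside $B_{2\kappa r}$, is therefore a $(\tau,r)$-bump. Its energy is bounded by means of \eqref{eq:mono} and \eqref{eq:sym}.
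\end{proof}

The next result plays the role of a Poincar\'e inequality. Any oscillation of $u$ yields a bump that is, up to constants, at least as steep and no more expensive per unit of height and area.

\begin{proposition}\label{prop:key}
Suppose $t:=\osc(u,Q_r(x))>0$. Then there are $t'\in(0,t]$ and $r'\in(0,r]$ with
\[
\frac{t'}{r'}\ge c\,\frac tr
\qquad\text{and}\qquad
\frac{\beta(t',r')}{t'(r')^{m-1}}\le C\,\frac{F(u,Q_{7r}(x))}{t\,r^{m-1}}.
\]
\end{proposition}

\begin{proof}
Write $Q:=Q_r(x)$. Let $v$ be the truncation of $u$ to $I_{\eps_0}(u,Q)$, shifted so as to have values in $[0,t]$. Then $\fint_Q|v-a|\ge\eps_0t$ for every constant $a$. We have $\partial_s\rho_s=-\sum_i\partial_i(\zeta^i_s)$. Together with Poincar\'e's inequality for $\rho_r*v$, this gives
\[
\eps_0t\le C\fint_Qr|\nabla(\rho_r*v)|+\sum_{i=1}^m\int_0^r\fint_Qs|\nabla(\zeta^i_s*v)|\,\frac{ds}s.
\]
The integral $\int_0^r(s/r)^{1/(m+8)}\,ds/s$ equals $m+8$. Hence, for a small constant $c_1\le1$, there are $s\in(0,r]$ and a kernel $\zeta$ as in Lemma \ref{lem:bump} such that
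\[
\fint_Qs|\nabla(\zeta_s*v)|\ge2\theta t,\qquad\theta:=c_1(s/r)^{1/(m+8)}.
\]
The integrand is at most $Ct$. It is therefore at least $\theta t$ on a subset of $Q$ of measure at least $c\theta r^m$. This subset contains at least $c\theta(r/s)^m$ points $y$ whose balls $B_{3s}(y)\subset Q_{7r}(x)$ are disjoint. By superadditivity and (F4), one of them satisfies
\[
F(v,B_{3s}(y))\le C\theta^{-1}(s/r)^mF(u,Q_{7r}(x)).
\]
We apply Lemma \ref{lem:bump} at this point, with $t':=c\theta^2t$ and $r':=c\theta s$. Then $t'/r'=\theta t/s\ge c_1t/r$, and
\[
\frac{\beta(t',r')}{t'(r')^{m-1}}\le C\,\theta^{-m-8}\,\frac sr\,\frac{F(u,Q_{7r}(x))}{t\,r^{m-1}}.
\]
Since $\theta^{-m-8}s/r=c_1^{-m-8}$, the claim follows.
\end{proof}

Bumps can be assembled into ramps and cut-off functions.

\begin{lemma}\label{lem:ramp}
Suppose $\beta(t,r)<\beta_0<\infty$. Let $\ell\ge1$ be an integer and $W:=4\kappa\ell r$. For large $n$ the following hold.
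\begin{itemize}
\item[(i)] For every unit vector $\nu$ there is a \emph{ramp} $\psi_n:\R^m\to[0,\ell t]$, equal to $0$ for $x\cdot\nu\le0$ and to $\ell t$ for $x\cdot\nu\ge W$, such that for every open $U$
\[
E_n(\psi_n,U)\le C\beta_0r^{-m}\,\bigl|U^W\cap\{0<x\cdot\nu<W\}\bigr|.
\]
\item[(ii)] Let $A'\Subset A$ be bounded, and let $W$ be small enough in terms of these sets. There is a \emph{cut-off function} $b_n:\R^m\to[0,\ell t]$, equal to $\ell t$ on $A'$ and to $0$ outside $A$, with $E_n(b_n,\R^m)\le C(A',A)\,\ell\beta_0r^{1-m}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take bumps of energy below $\beta_0$, and form the maximum of their translates over a cubic lattice of spacing $r/\sqrt m$ in $\nu^\perp$. This function equals $t$ for $|x\cdot\nu|<r/2$ and $0$ for $|x\cdot\nu|\ge\kappa r$. Redefine it as $t$ on $H_\nu$. For large $n$, this does not increase the energy of any stencil. Let $\psi_n$ be the sum of the translates of this function by $(4j-2)\kappa r\nu$, $(j=1,\dots,\ell)$. On each stencil at most one summand is non-constant. Thus $E_n(\psi_n,U)$ is at most $\beta_0$ times the number of bump centres within distance $\kappa r$ of $U$. The balls of radius $r/(2\sqrt m)$ around these centres are disjoint and lie in $U^W\cap\{0<x\cdot\nu<W\}$. This proves (i).

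For (ii), cover $A'$ by finitely many cubes compactly contained in $A$. For each cube take the minimum of $2m$ translated ramps, and then take the maximum over the cubes.
\end{proof}

The energy of these auxiliary functions is bounded but need not be small. The next lemma shows that it is negligible when they act only on a small set.

\begin{lemma}\label{lem:avg}
Let $E$ be a difference energy and $Z\subset A$ measurable. Suppose $w$ is dominated on $A$ by $u_1,\dots,u_l$. For each $z\in B_\delta$, suppose $w^z$ is dominated on $A$ by $u_1,\dots,u_l,b(\cdot+z)$, and that $w^z=w$ a.e.\ on $A\setminus Z$. If $E(b,A^\delta)<\infty$, then for some $z\in B_\delta$
\[
E(w^z,A)\le\sum_{i=1}^lE(u_i,A)+\frac{k|Z|}{|B_\delta|}\,E(b,A^\delta).
\]
\end{lemma}

\begin{proof}
When \eqref{eq:mono} is applied to $w^z$, the term $b(\cdot+z)$ is only needed on stencils that meet $Z$. For fixed $\alpha$, the corresponding points $x$ form a set of measure at most $k|Z|$. For each such $x$, the mean of this term over $z\in B_\delta$ is at most $|B_\delta|^{-1}$ times the inner integral in $E(b,A^\delta)$. We integrate over $x$ and $\alpha$, and choose $z$ for which the total does not exceed its mean.
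\end{proof}

As a first application, we remove outliers from a sequence at no cost.

\begin{lemma}\label{lem:outlier}
Let $u_n\to u$ be uniformly bounded with $\limsup E_n(u_n,A)<\infty$. Let $U^{4\delta}\Subset A$, $|a|\le\delta$, $\eta>0$ and $\sigma^\pm:=(\rho_\delta*u)(\cdot\pm a)$. Suppose $\sigma^--\eta\le u\le\sigma^++\eta$ on $U$. Then there are $\tilde u_n\to u$ in $U$ with
\[
\sigma^--4\eta\le\tilde u_n\le\sigma^++4\eta\ \text{ on }U,\qquad
\limsup E_n(\tilde u_n,U)\le\limsup E_n(u_n,U).
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:sample} and the continuity of $\rho_\delta*u$ give $\delta'\in(0,\delta)$ and functions $s_n$ of bounded energy on $U^{3\delta}$, such that $|s_n(\cdot\pm a+z)-\sigma^\pm|\le\eta$ on $U$ for all $z\in B_{\delta'}$ and large $n$. Put
\[
\tilde u_n:=\min\bigl\{\max\{u_n,\ s_n(\cdot-a+z)-3\eta\},\ s_n(\cdot+a+z')+3\eta\bigr\}.
\]
The pointwise bounds hold for all $z,z'\in B_{\delta'}$. Neither operation changes $u_n$ outside $Z_n:=\{|u_n-u|>\eta\}\cap U$, and $|Z_n|\to0$. We choose first $z$ and then $z'$ by Lemma \ref{lem:avg}.
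\end{proof}

\section{Locality and coercivity of the limit}\label{sec:local}

We now show that recovery sequences can be glued together. There is no single gluing estimate for the whole class. In the Potts model a small mismatch is expensive to repair, whereas under a Lipschitz constraint a large one cannot be repaired at all. Proposition \ref{prop:key} shows that each of these obstacles forces a regularity property that allows us to avoid it. Consider the following two conditions, which provide small and tall cut-off functions, respectively.
\begin{itemize}
\item[(S)] There are $t_j>0$ and $r_j\to0$ with $r_j^{1-m}\beta(t_j,r_j)\to0$.
\item[(T)] There are $t_j>0$ and $r_j\to0$ with $t_j/r_j\to\infty$ and $\beta(t_j,r_j)<\infty$.
\end{itemize}

\begin{lemma}\label{lem:alt}
Let $A$ be bounded and $F(u,A)<\infty$. Up to a null set, the following hold in $A$. If \emph{(T)} fails, $u$ is locally Lipschitz. If \emph{(S)} fails, $u$ takes countably many values. If $\beta\equiv\infty$, then $u$ is locally constant.
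\end{lemma}

\begin{proof}
If (T) fails, then $t/r$ is bounded over all pairs with $r$ small and $\beta(t,r)<\infty$. Proposition \ref{prop:key} gives $\osc(u,Q_r(x))\le Lr$ for small $r$, with $L=0$ if $\beta\equiv\infty$. We apply Lemma \ref{lem:osc}(i).

If (S) fails, then $r^{1-m}\beta(t,r)$ is bounded away from zero for small $r$. Since $t'\le t$ in Proposition \ref{prop:key}, there is $c_0>0$ such that, for small $r$,
\[
\osc(u,Q_r(x))>0\quad\Longrightarrow\quad F(u,Q_{7r}(x))\ge c_0r^{m-1}.
\]
By superadditivity and Vitali's covering lemma, the points $x$ at which the right-hand inequality holds for arbitrarily small $r$ form a Lebesgue null set. We apply Lemma \ref{lem:osc}(ii).
\end{proof}

\begin{proposition}\label{prop:measure}
For every $u$, the set function $F(u,\cdot)$ is the restriction of a Borel measure.
\end{proposition}

\begin{proof}
By (F3) and the De Giorgi--Letta criterion \cite[Theorem 14.23]{DM}, only subadditivity is needed. We thus have to show that $F''(u,D)\le F(u,A)+F(u,B)$ for $D\Subset A\cup B$. We may assume that $A$ and $B$ are bounded and that the right-hand side is finite. By truncation and lower semicontinuity, we may also assume $|u|\le M$. If both (S) and (T) fail, then $u$ is locally Lipschitz with $\nabla u=0$ a.e., so $E_n(u,D)=0$ for large $n$. We exclude this case.

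Choose $A_0\Subset A$ and $B_0\Subset B$ with $D\subset A_0\cup B_0$, and put $A_j:=A_0^{j\delta}$, where $A_7\Subset A$. Let $u_n$ and $v_n$ be recovery sequences for $u$, bounded by $M$, on $A_7$ and on a neighbourhood of $\overline{B_0}$, respectively. Fix $\lambda\in(0,1)$ and $\eps>0$. We use two cut-off functions from Lemma \ref{lem:ramp}(ii).

If (S) holds, we take $\ell=1$ and obtain $b_n^1$ of some height $\eta>0$, equal to $\eta$ on $A_4$ and zero outside $A_5$, with energy at most $\eps$. Otherwise we put $b_n^1:=0$ and $\eta:=0$. If (T) holds, we obtain $b_n^2$ of bounded energy, at least $2M/(1-\lambda)$ on $A_2$ and zero outside $A_3$. This is possible because the width $W$ needed to reach a given height tends to zero along the sequence in (T). Otherwise we put $b_n^2:=0$.

On $O:=A_6\cap B_0$ consider
\[
Z_n:=\{x\in O:\ \lambda|u_n-v_n|>(1-\lambda)\eta\}.
\]
We arrange that $|Z_n|\to0$, and that $Z_n$ is empty if (T) fails.
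\begin{itemize}
\item If (S) and (T) hold, then $\eta>0$ and nothing needs to be done.
\item If only (S) holds, then $u$ is continuous in $A\cup B$. By Lemma \ref{lem:outlier} with $a=0$, we may assume that $u_n$ and $v_n$ are uniformly within $(1-\lambda)\eta/2$ of $u$ on $A_6$ and $B_0$, respectively.
\item If only (T) holds, then $u$ takes countably many values in $A$. Cover them by an open set $V\subset\R$ of measure at most $\eps$, and let $S(s):=\int_0^s\one_{\R\setminus V}$. We replace $u_n$ and $v_n$ by $S\circ u_n$ and $S\circ v_n$. Their energies do not increase. Since $S$ is locally constant on $V$, both agree with $S\circ u$ on $O$ outside a set of vanishing measure.
\end{itemize}
In each case the two sequences have a common limit $\tilde u$ with $|\tilde u-u|\le\eps$.

For $z\in B_\delta$, let $b_n:=\max\{b_n^1,b_n^2(\cdot+z)\}$, and define on $O$
\[
w_n:=\med\bigl(\lambda v_n-(1-\lambda)b_n,\ \lambda u_n,\ \lambda v_n+(1-\lambda)b_n\bigr).
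\]
This equals $\lambda u_n$ on $O\cap A_1$ and $\lambda v_n$ on $O\setminus A_5$. We extend it by $\lambda u_n$ to $A_1$ and by $\lambda v_n$ to $B_0\setminus\overline{A_5}$. As $w_n$ lies between $\lambda u_n$ and $\lambda v_n$ on $O$, we have $w_n\to\lambda\tilde u$ in $D$.

On $O$ the function $w_n$ is dominated by $u_n,v_n,b_n^1,b_n^2(\cdot+z)$. On $O\setminus Z_n$ it is unchanged if $b_n$ is replaced by $b_n^1$, because $b_n^1=\eta$ wherever $b_n^2(\cdot+z)\ne0$. We choose $z$ by Lemma \ref{lem:avg}. For large $n$, each stencil in $D$ lies in $O$, in $A_1$, or in $B_0\setminus\overline{A_5}$. Adding the stencils that do not lie in $O$, we get
\[
E_n(w_n,D)\le E_n(u_n,A_6)+E_n(v_n,B_0)+\eps+o(1).
\]
Hence $F''(\lambda\tilde u,D)\le F(u,A)+F(u,B)+\eps$. We let $\eps\searrow0$ and $\lambda\nearrow1$.
\end{proof}

We denote the outer regular Borel extension again by $F(u,\cdot)$. By translation invariance, there are numbers $f(p),g(t,\nu)\in[0,\infty]$ such that for all open $A$
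\[
F(x\mapsto p\cdot x,\,A)=f(p)|A|,\qquad F(t\one_{H_\nu},A)=g(t,\nu)\,\Hm(A\cap\partial H_\nu).
\]
We extend $g$ one-homogeneously in $\nu$, and put $G(t):=\sup_{|\nu|=1}g(t,\nu)$.

\begin{lemma}\label{lem:fg}
The functions $f$ and $g$ satisfy \emph{(i)--(iii)} of Theorem \ref{thm:main}. Moreover,
\begin{equation}\label{eq:comp}
f(p')\le Kf(p)\quad\text{and}\quad g(t,p')\le Kg(t,p)\qquad\text{whenever }|p'|\le|p|/m.
\end{equation}
If $v$ is continuous and piecewise affine with gradients in $\dom f$, then $F(v,\cdot)=f(\nabla v)\Lm$.
\end{lemma}

\begin{proof}
On a ball, such a function $v$ is dominated by its finitely many affine pieces. By (F4), $F(v,\cdot)$ is absolutely continuous, and locality gives the last claim. Approximating an affine function by laminates, we deduce that $f$ is convex.

Similarly, let $P$ be a polyhedral set whose face normals satisfy $g(t,\nu)<\infty$. Then $t\one_P$ is dominated by the corresponding steps of height $t$. Hence $F(t\one_P,\cdot)$ does not charge the edges, and equals $g(t,\nu)\Hm\restrict\partial P$. Approximating a hyperplane by zigzag surfaces, we deduce that $g(t,\cdot)$ is convex. Subadditivity in $t$ follows by merging two parallel steps. The rest of (i) and (ii) follows from (F3) and (F4). By \eqref{eq:orbit}, the convex hull of the points $Rp$ contains the closed ball of radius $|p|/m$. Convexity and (F3) then give \eqref{eq:comp}.

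The functions $\med(0,s\,x\cdot\nu,t)$ converge to $t\one_{H_\nu}$ as $s\to\infty$, so $g(t,\nu)\le tf^\infty(\nu)$. The staircases $t\lfloor s\,x\cdot\nu/t\rfloor$ converge to $s\,x\cdot\nu$ as $t\searrow0$, so $f(s\nu)\le s\liminf_{t\searrow0}g(t,\nu)/t$. This proves (iii).
\end{proof}

By \eqref{eq:comp}, either $\dom f=\{0\}$, or $0$ is an interior point of $\dom f$. Likewise $f^\infty$ and $g$ are each either finite everywhere or infinite in every direction, and $G(t)\le mKg(t,\nu)$ for $|\nu|=1$.

We call $v$ \emph{tame} on an open set if it is locally constant, or if it is $C^1$ with $\nabla v$ in the interior of $\dom f$. Piecewise affine interpolation and lower semicontinuity give
\begin{equation}\label{eq:tame}
F(v,\cdot)\le f(\nabla v)\Lm\qquad\text{for tame }v.
\end{equation}

\begin{proposition}\label{prop:coercive}
If $f\equiv0$, then $F\equiv0$. If $f\not\equiv0$, $A$ is bounded, and $F(u,A)<\infty$, then $u\in\GBV(A)$.
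\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:tame} and the density of smooth functions. Let $f\not\equiv0$. We claim that, for some $L$,
\begin{equation}\label{eq:betalow}
\beta(t,r)\ge t\,r^{m-1}/L\qquad\text{whenever }t\le1\text{ and }t/r\ge L.
\end{equation}
If $(t,r)$ violates this, Lemma \ref{lem:ramp}(i) with $\ell=\lceil1/t\rceil$ gives, after truncation, ramps of height $1$, width at most $C/L$, and energy at most $C/L$ in $Q^\nu$. If this happened for every $L$, a diagonal sequence would give $g(1,\nu)=0$ for all $\nu$. Then $f\le f^\infty=0$, a contradiction.

Suppose first that $u$ has values in an interval of length one. Proposition \ref{prop:key} and \eqref{eq:betalow} give
\[
\osc(u,Q_r(x))\le CL\bigl(r+r^{1-m}F(u,Q_{7r}(x))\bigr),
\]
so $u\in\BV(A)$ by Lemma \ref{lem:osc}(iii). In general, $u^M$ is, up to a constant, a finite sum of truncations of $u$ to intervals of length at most one. Each of these has finite energy by (F4).
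\end{proof}

\section{Identification of the bulk, Cantor and jump parts}\label{sec:ident}

For the lower bound we use the blow-up method of \cite{FM,ADM}. Since no growth was assumed, blow-ups of an admissible sequence are again admissible, however the amplitude and the energy are normalised. All three parts of $Du$ can therefore be treated by one lemma.

We call $V:\R^m\to[0,\tau]$ a \emph{layer} with normal $\nu$, height $\tau$, thickness $d$ and period $L$ if $V=0$ for $x\cdot\nu\le-d/2$, $V=\tau$ for $x\cdot\nu\ge d/2$, and $V$ is $L$-periodic in $m-1$ orthogonal directions of $\nu^\perp$. Its \emph{cost} for $E$ is $L^{1-m}$ times the integral \eqref{eq:E} for $A=\R^m$, with $x$ restricted to one period.

\begin{lemma}\label{lem:layer}
Let $v(x)=\gamma(x\cdot\nu)$, where $\gamma$ is non-decreasing on $(-\frac12,\frac12)$. Suppose $F(v,Q^\nu)<e<\infty$ and $0<\tau<\sup\gamma-\inf\gamma$. Then there are $L$ and $d<1$ such that, for all large $n$, there is a layer with normal $\nu$, height $\tau$, thickness $d$ and period $L$ whose cost for $E_n$ is at most $e$.
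\end{lemma}

\begin{proof}
We may assume that $\gamma$ is bounded. Choose $\delta\in(0,1/8)$ and $\eta>0$ with $\gamma(\frac12-4\delta)-\gamma(-\frac12+4\delta)>\tau+8\eta$. Let $\Sigma(L,d)$ be the centred open box with side $d$ in the direction $\nu$, and side $L$ in the other directions of $Q^\nu$. By translation invariance, $F(v,\Sigma(L,1))=L^{m-1}F(v,Q^\nu)$.

Since $v$ is not constant, $\beta\not\equiv\infty$ by Lemma \ref{lem:alt}. Lemma \ref{lem:ramp}(i) thus gives ramps of height $\tau$ and some width $W$. Let $L\ge1$ and $\Sigma:=\Sigma(L+4W,1-2\delta)$. The minimum of $2(m-1)$ ramps is a function $b_n$ with values in $[0,\tau]$ that equals $\tau$ on $\Sigma(L,\infty)$, vanishes outside $\Sigma(L+2W,\infty)$, and satisfies $E_n(b_n,\Sigma)\le C'L^{m-2}$. Here $C'$ is independent of $L$. For $m=1$ we take $b_n=\tau$.

Take a recovery sequence $u_n$ for $v$ on a neighbourhood of $\overline\Sigma$ that is compactly contained in $\Sigma(L+5W,1)$. As $\gamma$ is monotone, Lemma \ref{lem:outlier} applies on $\Sigma$ with a small mollification radius $\delta'<\delta/2$ and $a=\delta'\nu$. After subtracting a constant and truncating, we obtain $u_n:\Sigma\to[0,\tau]$ with $u_n=0$ for $x\cdot\nu\le-\frac12+3\delta$, $u_n=\tau$ for $x\cdot\nu\ge\frac12-3\delta$, and
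\[
\limsup E_n(u_n,\Sigma)\le(L+5W)^{m-1}F(v,Q^\nu).
\]
Extend $\min\{u_n,b_n\}$ by zero to the slab $\{|x\cdot\nu|<\frac12-\delta\}$, and take the maximum of its translates over the lattice of spacing $L$ in $\nu^\perp$. The result equals $0$ near the bottom of the slab and $\tau$ near the top. It extends to a layer of thickness $1-6\delta$, whose cost is at most
\[
L^{1-m}\bigl(E_n(u_n,\Sigma)+E_n(b_n,\Sigma)\bigr).
\]
This is below $e$ if first $L$ and then $n$ are large.
\end{proof}

\begin{proposition}\label{prop:lower}
If $A$ is bounded and $u\in\BV(A)\cap L^\infty$, then $F(u,A)\ge\Ffg(u,A)$.
\end{proposition}

\begin{proof}
We may assume that $\mu:=F(u,\cdot)$ is finite on $A$. We first make a general observation. Let $x\in A$, $r_j\to0$ and $P_j:=x+r_jQ^\nu$. Suppose that, for some $a_j,\omega_j>0$ and $c_j\in\R$,
\begin{equation}\label{eq:blow}
v_j:=\frac{u(x+r_j\,\cdot)-c_j}{a_j}\to v\ \text{ in }Q^\nu,\qquad
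\limsup_j\frac{\mu(P_j)}{\omega_jr_j^{m-1}}<e,
\end{equation}
where $v(y)=\gamma(y\cdot\nu)$ with $\gamma$ non-decreasing. Define
\[
\tilde E_j(w,U):=\frac1{\omega_jr_j^{m-1}}\,E_{n_j}\Bigl(a_jw\Bigl(\frac{\cdot-x}{r_j}\Bigr),\ x+r_jU\Bigr).
\]
If $n_j$ grows fast enough, then $h_{n_j}/r_j\to0$, so $\{\tilde E_j\}$ is admissible. Using (F2) on $x+(1-1/j)r_jQ^\nu$, we can also ensure that there are $w_j\to v$ with $\limsup\tilde E_j(w_j,(1-1/j)Q^\nu)<e$. The localised limit $\tilde F$ of a subsequence then satisfies $\tilde F(v,Q^\nu)<e$. We apply Lemma \ref{lem:layer} to this subsequence and scale back. For any $0<\tau<\sup\gamma-\inf\gamma$, we obtain layers $V_j$ of height $\tau a_j$, thickness $dr_j$, period $Lr_j$, and cost at most $e\omega_j$ for $E_{n_j}$.

If $a_j=\omega_j=1$, then $V_j\to\tau\one_{H_\nu}$, and (F1) gives
\begin{equation}\label{eq:single}
g(\tau,\nu)\le e.
\end{equation}
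Suppose instead that $a_j\to0$, and that $s>0$ satisfies $a_j/s\ge r_j$ for large $j$. We stack copies of $V_j$ into a staircase, at distance $a_j/s$ from each other. For large $j$, at most one copy is non-constant on any stencil, since $d<1$. The staircases converge to $y\mapsto\tau s\,y\cdot\nu$, so (F1) gives
\begin{equation}\label{eq:stack}
f(\tau s\nu)\le e\,s\limsup_j\omega_j/a_j.
\end{equation}

\emph{Jump part.} At $\Hm$-a.e.\ $x\in J_u$, \eqref{eq:blow} holds with $a_j=\omega_j=1$, $\nu=\pm\nu_u(x)$, and $\gamma$ a step of height $[u](x)$. By (B1), $e$ may be any number above the density of $\mu$ with respect to $\Hm\restrict J_u$. Letting $\tau\nearrow[u](x)$ in \eqref{eq:single}, we see that this density is at least $g([u],\nu_u)$.

\emph{Absolutely continuous part.} At a.e.\ $x$ with $p:=\nabla u(x)\ne0$, \eqref{eq:blow} holds with $\nu=p/|p|$, $a_j=|p|r_j$, $\omega_j=r_j$, $\gamma$ the identity, and any $e>\frac{d\mu}{d\Lm}(x)$. We take $s=|p|$ in \eqref{eq:stack} and let $\tau\nearrow1$. This gives $f(p)\le\frac{d\mu}{d\Lm}(x)$.

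\emph{Cantor part.} At $|D^cu|$-a.e.\ $x$, (B2) holds, and (B1) holds for both $\mu$ and $Du$, with $\nu:=\frac{dDu}{d|Du|}(x)$ a unit vector. Fix $\theta\in(0,1)$. There are $r_j\to0$ with $|Du|(x+\theta r_jQ^\nu)\ge\theta^m|Du|(P_j)$. Otherwise $r^{-m}|Du|(x+rQ^\nu)$ would be bounded along a geometric sequence, contrary to (B2). Put $a_j=\omega_j:=r_j^{1-m}|Du|(P_j)$, so that $a_j\to0$ and $a_j/r_j\to\infty$, and let $c_j$ be the mean of $u$ on $P_j$. Then $|Dv_j|(Q^\nu)=1$ and $Dv_j(Q^\nu)\to\nu$. It follows that $Dv_j-\nu|Dv_j|\to0$ in total variation. A subsequence of $v_j$ thus converges in $L^1$ to a function $\gamma(y\cdot\nu)$ with $\gamma$ non-decreasing and $\sup\gamma-\inf\gamma\ge\theta^m$. Now \eqref{eq:stack} holds for all $s>0$, $\tau<\theta^m$ and $e>\frac{d\mu}{d|Du|}(x)$. Letting $s\to\infty$ and then $\theta\nearrow1$, we get $f^\infty(\nu)\le\frac{d\mu}{d|Du|}(x)$.

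The three parts are mutually singular, so the estimates can be added.
\end{proof}

We turn to the upper bound. We call $v$ \emph{piecewise tame} on an open set if there is a finite union $\Pi$ of hyperplanes with the following property. Each point is the centre of a ball $B$ such that, on each component of $B\setminus\Pi$, the function $v$ agrees with a function that is tame on all of $B$. We write $g(t+,\nu)$ for the limit from the right.

\begin{lemma}\label{lem:pwtame}
If $g$ is finite and $v$ is bounded and piecewise tame, then
\[
F(v,\cdot)\le f(\nabla v)\Lm+g([v]+,\nu_\Pi)\,\Hm\restrict\Pi.
\]
\end{lemma}

\begin{proof}
Outside $\Pi$ we use \eqref{eq:tame}. Let $B$ be a small ball as in the definition, and let $t$ exceed the difference between the essential supremum and infimum of $v$ on $B$. On $B$, the function $v$ is dominated by its tame pieces together with steps of height $t$ across the hyperplanes of $\Pi$. By (F4) and \eqref{eq:tame}, we have $F(v,\cdot)\le g(t,\nu_\Pi)\Hm$ on $B\cap\Pi$. At a point that lies on only one hyperplane, we can let $t$ decrease to $[v]$ as $B$ shrinks. The other points of $\Pi$ form an $\Hm$-null set.
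\end{proof}

Density theorems such as that of \cite{CFI} are designed for bulk terms of power growth, whereas $f$ may grow arbitrarily fast or take the value $\infty$. The following lemma is sufficient for us. It loses a constant factor on the jump set, which we recover afterwards. The proof is in Appendix \ref{app:approx}.

\begin{lemma}\label{lem:approx}
Let $A$ be bounded, $u\in\BV(A)$, $0\le u\le M$ and $\Ffg(u,A)<\infty$. For every $\lambda\in(0,1)$ there are a constant $C_\lambda$ and piecewise tame functions $u_\delta$ with values in $[0,\lambda^3M]$, defined on any given $U\Subset A$ for small $\delta$, with the following properties. They converge to $\lambda^3u$ at every point of approximate continuity, and $\limsup_{\delta\searrow0}F(u_\delta,U)\le\mu_\lambda(\overline U)$ for the finite measure
\[
\mu_\lambda:=\bigl(1+K(1-\lambda)\bigr)f(\nabla u)\Lm
+f^\infty\Bigl(\frac{dD^cu}{d|D^cu|}\Bigr)|D^cu|
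+C_\lambda\bigl([u]+G([u])\bigr)\Hm\restrict J_u.
\]
\end{lemma}

\begin{proposition}\label{prop:upper}
If $A$ is bounded and $u\in\BV(A)\cap L^\infty$, then $F(u,A)\le\Ffg(u,A)$.
\end{proposition}

\begin{proof}
We may assume that $u$ is as in Lemma \ref{lem:approx}. By lower semicontinuity, $F(\lambda^3u,\cdot)\le\mu_\lambda$ on $A$. Put $P_r:=x+rQ^\nu$ with $\nu=\nu_u(x)$. It suffices to show, for $\Hm$-a.e.\ $x\in J_u$, that
\begin{equation}\label{eq:jumpup}
\limsup_{r\searrow0}r^{1-m}F(\lambda^3u,P_r)\le g([u](x),\nu).
\end{equation}
Indeed, the last term of $\mu_\lambda$ can then be replaced by $g([u],\nu_u)\Hm\restrict J_u$, and we let $\lambda\nearrow1$. We may assume $\Hm(J_u)>0$, so that $g$ is finite.

For $\Hm$-a.e.\ $x\in J_u$ there is a $C^1$ hypersurface $\Gamma$ through $x$, with normal $\nu$ at $x$, that has two properties. First, $\mu_\lambda(P_{2r}\setminus\Gamma)=o(r^{m-1})$. Second, the difference $|u^+_\Gamma-u^-_\Gamma|$ of the traces has the approximate limit $t:=[u](x)$ at $x$ with respect to $\Hm\restrict\Gamma$. We use coordinates $(y,z)\in\nu^\perp\times\R$ centred at $x$, and denote the base of $P_r$ by $P_r'$. In $P_{2r}$, the surface $\Gamma$ is the graph of a function $\gamma$ with Lipschitz constant $\eps_r\to0$.

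Fix a small $r$. For small $d>0$, sampling $\gamma$ on a fine grid gives a piecewise constant function $\gamma_d$ with $|\gamma_d-\gamma|<d/2$ on $P'_r$. The vertical faces of its graph have total area at most $C\eps_rr^{m-1}$. For $s\in(d,2d)$ define on $P_r$
\[
V_\delta(y,z):=\begin{cases}u_\delta(y,z+s),&z>\gamma_d(y),\\ u_\delta(y,z-s),&z<\gamma_d(y).\end{cases}
\]
This function is piecewise tame. It uses $u_\delta$ on two disjoint sets that are compactly contained in $P_{2r}\setminus\Gamma$. We let $\delta$ run through a sequence. By Fubini's theorem we can choose $s$ so that, for a.e.\ $y$, the points $(y,\gamma_d(y)\pm s)$ are points of approximate continuity of $u$ and points of continuity of every $u_\delta$.

Let $\chi$ be continuous with values in $[0,1]$, equal to $0$ on $[0,\lambda t]$ and to $1$ on $[t,\infty)$. Then $g(a+,\nu)\le g(t,\nu)+G(M)\chi(a)$ for $0\le a<M$. We use Lemma \ref{lem:pwtame} on the graph of $\gamma_d$, including its vertical faces, and Lemma \ref{lem:approx} away from it. As $\delta\searrow0$, this gives
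\begin{multline*}
F(V_\delta,P_r)\le\mu_\lambda(P_{2r}\setminus\Gamma)+o(1)+\bigl(g(t,\nu)+C\eps_rG(M)\bigr)r^{m-1}\\
+G(M)\int_{P_r'}\chi\bigl(|u_\delta(y,\gamma_d(y)+s)-u_\delta(y,\gamma_d(y)-s)|\bigr)\,dy.
\end{multline*}
Let first $\delta\searrow0$ and then $d\searrow0$. The functions $V_\delta$ converge to $\lambda^3u$. On a.e.\ line parallel to $\nu$, the one-sided limits of $u$ at $\Gamma$ are its traces \cite[Theorem 3.108]{AFP}. The last integral therefore converges to
\[
\int_{P'_r}\chi\bigl(\lambda^3|u_\Gamma^+-u_\Gamma^-|(y,\gamma(y))\bigr)\,dy=o(r^{m-1}).
\]
Lower semicontinuity now gives \eqref{eq:jumpup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Properties (i)--(iii) were shown in Lemma \ref{lem:fg}. If $f\equiv0$, then $F''(u,\Omega)\le F(u,\R^m)=0$. Let $f\not\equiv0$. By (F3) and (F4), $F(u,A)=\sup_MF(u^M,A)$. Propositions \ref{prop:coercive}, \ref{prop:lower} and \ref{prop:upper} thus give $F=\Ffg$ on bounded open sets. In particular $F'(\cdot,\Omega)\ge\Ffg(\cdot,\Omega)$.

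It remains to bound $F''(u,\Omega)$ for bounded $u\in\BV(\Omega)$. Since $\partial\Omega$ is Lipschitz, there is $X\in C_c^\infty(\R^m;\R^m)$ such that the diffeomorphism $T_s:=\mathrm{id}+sX$ maps $\overline\Omega$ into $\Omega$ for small $s>0$. Fix $\lambda\in(0,1)$. By convexity and \eqref{eq:comp},
\[
f(\lambda(p+p'))\le\bigl(1+K(1-\lambda)\bigr)f(p)\qquad\text{if }|p'|\le(1-\lambda)|p|/m,
\]
and the same holds for $f^\infty$ and $g(t,\cdot)$. Since $\Omega\Subset T_s^{-1}\Omega$, a change of variables gives, for small $s$,
\[
F''(\lambda u\circ T_s,\Omega)\le\Ffg(\lambda u\circ T_s,T_s^{-1}\Omega)
\le\frac{1+K(1-\lambda)+O(s)}\lambda\,\Ffg(u,\Omega).
\]
We let $s\searrow0$ and then $\lambda\nearrow1$.
\end{proof}

\begin{remark}
For \eqref{eq:nonlocal} the limit is invariant under rotations, so $f$ depends only on $|\nabla u|$ and $g$ only on $[u]$. The restriction to $|x-y|<h$ can be dropped if $\int_{|\xi|>\delta}\sup_t\Psi_h(|\xi|,t)\,d\xi\to0$ for every $\delta>0$. In that case, cutting the range at a radius that tends to zero slowly enough changes the energy by a uniformly vanishing amount.
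\end{remark}

\section{Limiting aspects of the discretised $\TV^\phi$ model}\label{sec:tvphi}

We now apply the theorem to \eqref{eq:disc}. Let $\Omega$ be bounded with Lipschitz boundary. We identify a function on $h\Z^m$ with the function that is constant on the pixels $j+[0,h)^m$, and set $\TV_h^\phi=\infty$ on all other functions. The set $\Omega_h$ consists of those $j$ for which the pixels of $j,j+he_1,\dots,j+he_m$ lie in $\Omega$.

\begin{corollary}\label{cor:disc}
Let $h_n\to0$, and let $\phi_n$ be any non-decreasing functions satisfying \eqref{eq:phi}. Along a subsequence, the following hold.
\begin{itemize}
\item[(i)] The functionals $\TV^{\phi_n}_{h_n}$ $\Gamma$-converge to a functional $\mathcal R$, which is either zero or $\Ffg(\cdot,\Omega)$, with $f$ and $g$ as in Theorem \ref{thm:main}.
\item[(ii)] For $z\in L^\infty(\Omega)$, solutions of \eqref{eq:rof} are precompact in $L^2(\Omega)$. Their limit points minimise $\frac12\|u-z\|^2+\mathcal R(u)$.
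\item[(iii)] If the $\phi_n$ are subadditive, for instance concave, and $\mathcal R\not\equiv0$, then either $f$ is a norm, or $f=\infty$ outside the origin.
\end{itemize}
\end{corollary}

\begin{proof}
We apply Theorem \ref{thm:main} to the energies $E_n$ of Example \ref{ex:iso}. For $A\Subset\Omega$ and large $n$ we have $E_n(\cdot,A)\le\TV^{\phi_n}_{h_n}$, which gives the lower bound in (i). For the upper bound we average over grid offsets, as in \cite{Gob}. Let $u_n\to u$ be a recovery sequence for $E_n(\cdot,\Omega)$, with all functions extended by zero. For $y\in[0,h_n)^m$ define the grid function $u_n^y(j):=u_n(j+y)$. The mean of $\TV^{\phi_n}_{h_n}(u_n^y)$ over $y$ is at most $E_n(u_n,\Omega)$. The mean of $\int_\Omega\min\{|u_n^y-u|,1\}$ tends to zero, because translations are continuous in measure. By Markov's inequality, suitable offsets yield a recovery sequence.

Solutions of \eqref{eq:rof} are bounded by $\|z\|_\infty$, as truncation shows. If $\mathcal R\equiv0$, the minimal values tend to zero, and the solutions tend to $z$. Otherwise we claim that, for some $L$, we have $\phi_n(s)\ge\min\{s,1/h_n\}/L$ whenever $s,n\ge L$. If not, then along a subsequence there are $s_n\to\infty$ with $s_n\le1/h_n$ and $\phi_n(s_n)/s_n\to0$. The functions $\med(0,s_nx_1,1)$ have energy at most $2\phi_n(s_n)/s_n$ in $Q_1$. This gives $g(1,e_1)=0$, and hence $f\equiv0$, a contradiction. By the claim, the solutions are bounded in $\BV$ on compact subsets of $\Omega$, so they are precompact in $L^2(\Omega)$. Now (ii) follows from (i).

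In (iii) we have $E_n(2u,A)\le2E_n(u,A)$, so $f(2p)\le2f(p)$. As $f$ is convex with $f(0)=0$, it is one-homogeneous. The alternative then follows from \eqref{eq:comp}.
\end{proof}

For the energy $t^q$ itself no subsequence is needed.

\begin{corollary}\label{cor:tvq}
Let $q\in(0,1)$ and $\phi_h(t):=h^{q-1}t^q$. There is a norm $\sigma_q$ on $\R^m$ with $\sigma_q(e_i)=1$ such that $\TV_h^{\phi_h}$ $\Gamma$-converges, as $h\searrow0$, to the functional $\Ffg(\cdot,\Omega)$ given on $\BV(\Omega)$ by
\[
\int_{J_u}[u]^q\,\sigma_q(\nu_u)\,d\Hm\quad\text{if }\nabla u=0\text{ and }D^cu=0,\qquad\text{and by }\infty\text{ otherwise.}
\]
\end{corollary}

\begin{proof}
Every subsequential limit is $q$-homogeneous in $u$, so $g(t,\nu)=t^q\sigma(\nu)$ for some $\sigma$. Testing with a step gives $\sigma(e_i)\le1$. A layer with normal $e_i$ and height $\tau$ costs at least $\tau^q$, by the subadditivity of $t^q$ along grid lines. Lemma \ref{lem:layer} thus gives $\sigma(e_i)=1$, and $\sigma$ is a norm by \eqref{eq:comp}. By Theorem \ref{thm:main}(iii) and Corollary \ref{cor:disc}(iii), $f=f^\infty=\infty$ outside the origin.

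Let $\sigma'$ belong to another subsequence, and let $|\nu|=1$, $e>\sigma(\nu)$ and $\tau<1$. Lemma \ref{lem:layer} gives, for some mesh size $h_0$, a layer $V$ with normal $\nu$, height $\tau$ and cost at most $e$. For mesh size $h$, the layer $V(h_0\,\cdot/h)$ has the same cost, and it converges to $\tau\one_{H_\nu}$ as $h\searrow0$. Hence $\tau^q\sigma'(\nu)\le e$. It follows that $\sigma'\le\sigma$, and by symmetry $\sigma'=\sigma$.
\end{proof}

\begin{remark}
The limit remembers the grid. For $m=2$ and $\nu=(1,1)/\sqrt2$, testing with $\one_{H_\nu}$ gives $\sigma_q(\nu)\le2^{(q-1)/2}<1$.
\end{remark}

\section{Discussion}\label{sec:discuss}

Two models are distinguished in \cite{HVW}: one penalises gradients and aims at their statistics, while the other penalises jumps and promotes piecewise constant images. By Corollary \ref{cor:tvq}, the usual discretisation of the first converges, after rescaling, to an anisotropic version of the second. The image statistics of \cite{HVW} moreover favour an energy that is concave on smooth transitions and roughly linear on edges. Theorem \ref{thm:main} shows that a limit can only be non-convex on the edges. No tuning of a monotone model generates, in the limit, an additional term that would stabilise a concave dependence on the gradient.

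One may ask whether this rigidity comes merely from the use of first differences. It does not. In the following result, whose proof is in Appendix \ref{app:univ}, we take $\Omega=(0,1)^2$, $h=1/n$, and functions that are constant on the $n^2$ pixels.

\begin{proposition}\label{prop:univ}
Let $\mathcal R$ be a functional on the measurable functions on $\Omega$, with values in $[0,\infty]$. Suppose it is lower semicontinuous and satisfies $\mathcal R(u+c)=\mathcal R(u)$ for all $c\in\R$. Then there are $\Phi_n:\R^2\to[0,\infty]$ such that
\[
\sum_{j\in\{0,\dots,n-2\}^2}h^2\,\Phi_n(\nabla_hu(hj))\qquad\text{$\Gamma$-converges to }\mathcal R.
\]
\end{proposition}

Without monotonicity, first differences can thus produce regularisers of any order, as well as non-local ones. The energies $\Phi_n$ are of course of no practical use, since they encode position in the fine digits of the grey values.

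Regarding the other hypotheses, we do not know whether \eqref{eq:sym} can be removed. Without it, the limit may control derivatives in some directions only, so the statement would have to change. Our constructions also use the order of the real line, and do not cover coupled energies for colour images.

\section{Conclusion}\label{sec:concl}

For short-range, translation-invariant energies with no preferred axis, monotonicity in the grey value differences determines the form of the continuum limit. A non-zero limit is finite only on functions of generalised bounded variation. It consists of a convex bulk term, the corresponding Cantor term, and a subadditive jump term. Growth conditions are not needed for any part of this conclusion. For the discretised $\TV^\phi$ model with any choice of parameters, the reconstructions accordingly converge along subsequences, either to the data or to a solution of a free discontinuity problem.

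\appendix

\section{Proof of Lemma \ref{lem:approx}}\label{app:approx}

We use that $\lambda\dom f$ lies in the interior of $\dom f$, unless $\dom f=\{0\}$.

Suppose first that $f^\infty$ is finite, or that $D^su=0$. We take $u_\delta:=\lambda^3\rho_\delta*u$. The inequality $f(p+p')\le f(p)+f^\infty(p')$ and Jensen's inequality give
\[
f(\nabla(\rho_\delta*u))\le\rho_\delta*\Bigl(f(\nabla u)\Lm+f^\infty\Bigl(\frac{dD^su}{d|D^su|}\Bigr)|D^su|\Bigr)<\infty.
\]
Hence $u_\delta$ is tame, and the claim follows from \eqref{eq:tame}, with $C_\lambda$ depending on $f^\infty$.

In the remaining case $D^cu=0$ and $g$ is finite. We combine truncation at quantiles, as in \cite{DCL}, with a division into good and bad cubes, as in \cite{Cha04}. A trimmed mollification takes the place of a partition of unity, whose gradient we could not afford.

\emph{Trimmed mollification.} Let $\theta:=(1-\lambda)/3$. Choose $\chi\in C^1([0,1])$ with $\chi=0$ on $[0,\theta]$, $\chi=1$ on $[1-\theta,1]$ and $0\le\chi'\le1/\lambda$. Define the $C^1$ function
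\[
w(x):=\int_0^M\chi\bigl(\rho_\delta*\one_{\{u>s\}}(x)\bigr)\,ds.
\]
Let $Q$ be a cube of a grid of side $\delta$ whose concentric triple $3Q$ lies in $A$. With $\eps:=\min\{1/4,\ \theta/(3^m\|\rho\|_\infty)\}$, let $I_Q:=I_\eps(u,3Q)$, denote its length by $\omega_Q$, and put
\[
j_Q:=\int_{J_u\cap3Q}\min\{[u],\omega_Q\}\,d\Hm.
\]
For $x\in\overline Q$, the integrand defining $w(x)$ is $1$ for $s$ below $I_Q$ and $0$ for $s$ above it. Thus $w(x)\in I_Q$. The relative isoperimetric inequality and the coarea formula, applied to the truncation of $u$ to $I_Q$, give
\begin{equation}\label{eq:poinc}
\omega_Q\delta^{m-1}\le C(\eps)\Bigl(\int_{3Q}|\nabla u|\,dx+j_Q\Bigr).
\end{equation}
Differentiating under the integral sign, we find
\[
\lambda\nabla w(x)=\bigl(\rho_\delta*D(S_x\circ u)\bigr)(x),\qquad
S_x(a):=\lambda\int_0^a\chi'\bigl(\rho_\delta*\one_{\{u>s\}}(x)\bigr)\,ds.
\]
For $x\in\overline Q$, the function $S_x$ is non-decreasing, $1$-Lipschitz, and constant on each side of $I_Q$. The chain rule in $\BV$ therefore yields
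\begin{equation}\label{eq:split}
\lambda\nabla w(x)=\bigl(\rho_\delta*(c_x\nabla u)\bigr)(x)+p(x),\qquad0\le c_x\le1,\qquad|p(x)|\le C\delta^{-m}j_Q.
\end{equation}

\emph{Good cubes.} We call $Q$ good if $j_Q\le\eta\,\omega_Q\delta^{m-1}$, where $\eta>0$ is small in terms of $\lambda$. On a good cube we can absorb $j_Q$ in \eqref{eq:poinc}, and get $j_Q\le2\eta C(\eps)\int_{3Q}|\nabla u|$. For small $\eta$, we thus have
\[
|p(x)|\le\frac{1-\lambda}m\fint_{3Q}|\nabla u|\,dy.
\]
So $p(x)/(1-\lambda)$ is the mean over $y\in3Q$ of vectors of length at most $|\nabla u(y)|/m$. Convexity, Jensen's inequality, \eqref{eq:comp} and \eqref{eq:split} give
\begin{equation}\label{eq:good}
f(\lambda^2\nabla w)\le\rho_\delta*f(\nabla u)+(1-\lambda)K\fint_{3Q}f(\nabla u)\,dy\qquad\text{on }\overline Q.
\end{equation}
In particular, $\lambda^3w$ is tame in a neighbourhood of $\overline Q$ or, if $\dom f=\{0\}$, constant on $\overline Q$.

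\emph{Bad cubes.} If $Q$ is not good, then $\omega_Q>0$. Since $G$ is non-decreasing and subadditive, $G(\omega)\min\{t,\omega\}\le2\omega G(t)$ for all $t,\omega>0$. Consequently
\begin{equation}\label{eq:bad}
G(\omega_Q)\,\delta^{m-1}\le\frac2\eta\int_{J_u\cap3Q}G([u])\,d\Hm.
\end{equation}

\emph{The approximation.} Let $u_\delta:=\lambda^3w$ on the good cubes, and let $u_\delta$ be a constant from $\lambda^3I_Q$ on each bad cube $Q$. This function is piecewise tame. It converges as required, because the intervals $I_Q$ of the cubes containing a point of approximate continuity shrink to the value of $u$ there.

Across the relative interior of a face between two good cubes, $u_\delta$ is tame, so there is no surface energy. Across a face between a bad cube $Q$ and a good cube, the jump is at most $\lambda^3\omega_Q$. Between two bad cubes $Q$ and $Q'$ it is at most $\lambda^3(\omega_Q+\omega_{Q'})$, because $I_Q$ and $I_{Q'}$ both contain the values of $w$ on the common face. By Lemma \ref{lem:pwtame}, the surface energy in $U$ is at most $2m\sum G(\omega_Q)\delta^{m-1}$, the sum being over the bad cubes whose closure meets $U$. We sum \eqref{eq:good} and \eqref{eq:bad} over the grid. Almost every point lies in at most $3^m$ of the cubes $3Q$, so $F(u_\delta,U)\le\mu_\lambda(U^{C\delta})$. Letting $\delta\searrow0$ completes the proof.\qed

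\section{Proof of Proposition \ref{prop:univ}}\label{app:univ}

If $\mathcal R\equiv\infty$, we take $\Phi_n\equiv\infty$. Otherwise, choose functions $u^1,u^2,\dots$ such that the pairs $(u^i,\mathcal R(u^i))$ are dense in the graph of $\mathcal R$ over $\{\mathcal R<\infty\}$. We use the metric $\int_\Omega\min\{|u-v|,1\}$ and index pixels by integers. For a sufficiently slowly growing sequence $N_n\to\infty$, there are grid functions $U^i=U^i_n$, $(i\le N_n)$, with three properties.
\begin{itemize}
\item[(a)] The function $U^i$ and its shifts by at most two pixels in each direction, extended by zero, are within $o(1)$ of $u^i$, uniformly in $i\le N_n$.
\item[(b)] Horizontally adjacent values of $U^i$ differ by at least $n^{-1/2}$.
\item[(c)] The numbers $U^i(y)$, over all $i$ and $y$, are linearly independent over $\mathbb Q$.
\end{itemize}
Indeed, we round a grid approximation of $u^i$ to $4n^{-1/2}\Z$ on even columns and to $4n^{-1/2}(\Z+\frac12)$ on odd columns, and then perturb the values slightly.

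By (c), the vectors $\nabla_hU^i(y)$, $(y\in\{0,\dots,n-2\}^2)$, are distinct. We set $\Phi_n:=\mathcal R(u^i)/(1-h)^2$ at these vectors, and $\Phi_n:=\infty$ elsewhere. Then $U^i$ has energy $\mathcal R(u^i)$, which gives the upper bound.

Let $u$ have finite energy. Each $j\in\{0,\dots,n-2\}^2$ has a label $(i(j),y(j))$ with $\nabla_hu(j)=\nabla_hU^{i(j)}(y(j))$. For $j\in\{0,\dots,n-3\}^2$, insert the labels into the identity
\[
[\nabla_hu(j)]_1-[\nabla_hu(j)]_2+[\nabla_hu(j+e_1)]_2-[\nabla_hu(j+e_2)]_1=0.
\]
Each of the three labels contributes a difference of two distinct numbers from (c). These differences must cancel cyclically. Hence the three indices $i$ agree, and the two cyclic orders give
\[
y(j+e_1)=y(j)+s(j)e_1,\qquad y(j+e_2)=y(j)+s(j)e_2,\qquad s(j)\in\{0,1\}.
\]
Computing $y(j+e_1+e_2)$ in two ways shows that $s$ is constant on $\{0,\dots,n-4\}^2$.

If $s=0$, then $u$ is affine on these pixels, with slope at least $n^{1/2}$ by (b). A sequence that converges in measure can contain only finitely many such functions. If $s=1$, then on these pixels $u=U^i(\cdot+y(0))+c$, with $y(0)\in\{0,1,2\}^2$, and the energy of $u$ is at least $(1-o(1))\mathcal R(u^i)$. Suppose now that $u_n\to u$ with finite energies. By (a), $u^{i_n}+c_n\to u$ for the corresponding indices and constants. Hence $\mathcal R(u)\le\liminf\mathcal R(u^{i_n})$, which is the lower bound.\qed

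\end{document}
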